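\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cadet}{\mathsf{cadet}}
\newcommand{\lsib}{\mathsf{lsib}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{The contribution of a tree to the Bernardi formula, by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisain and Hanson proved that the boxings of any one tree contribute $0$ or $\pm1$ to Bernardi's signed count of the regions of a deformation of the braid arrangement, and they gave an algorithm which finds this value. We prove their theorem in a few lines, by telescoping a single recurrence. The contribution is read off from the endpoints of two greedy walks, and the original algorithm follows by a short induction. We also give direct proofs of their two theorems on Ish-type arrangements.
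\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite set of hyperplanes cuts $\mathbb{R}^n$ into open pieces called \emph{regions}. When every hyperplane has the form $x_i-x_j=s$ with $s$ an integer, the arrangement is a \emph{deformation of the braid arrangement}. The Catalan, Shi, Linial and Ish arrangements are all of this kind.

Bernardi \cite{bernardi} expressed the number of regions of any such arrangement as a signed count of \emph{boxed trees}. The terms which share an underlying tree add up to the \emph{contribution} of that tree. For the arrangements that Bernardi calls transitive, each contribution is $0$ or $1$. The main theorem of Bisain and Hanson \cite{BH} says that in general each contribution is $0$ or $\pm1$, and it supplies an algorithm for deciding which. Their proof factors the contribution twice. It then cancels boxings by sign-reversing involutions, encodes the survivors as sequences of maximal boxes, and cancels these by a further involution. More recently, Goregaokar and Lin \cite{GL} identified boxed trees with faces of a Catalan arrangement. They deduced that every region contributes $1$ to Bernardi's sum, and they used the same identification to study the contribution of a tree.

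The purpose of this paper is to prove the theorem of Bisain and Hanson with no factorization, involution or geometry. We write all the nodes of the tree in one row and sort the boxings by their first box. The resulting recurrence says that a certain tail sum is constant along a greedy walk. At the end of the walk this sum is $0$ or $1$, and the contribution is, up to sign, a difference of two such sums.

Two older ideas are close to this argument, although we use no result about either. First, Greene \cite{greene} showed that lattices of unions of integer intervals have M\"obius function $0$ or $\pm1$; see also \cite{kahn,BW}. The restriction on the value of a contribution could be deduced from his theorem by inclusion--exclusion. Second, a step of our walk is an instance of Gustafson's function for Nakayama algebras \cite{gustafson,ringel}. Iterating that function from two adjacent points is the standard way to resolve a simple module.

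\subsection{Organization and Main Results}
Section~\ref{sec:background} collects the definitions. Section~\ref{sec:contribution} contains the whole proof of the main theorem, which is \cite[Theorem 1]{BH}.

\begin{thm}[Theorem \ref{thm:walk}, simplified version]\label{thmA}
For every deformation of the braid arrangement, each tree contributes $0$ or $\pm1$ to the Bernardi formula, and an explicit algorithm computes this value.
\end{thm}

The algorithm takes $O(n^2)$ operations (Remark~\ref{rem:complexity}). The detailed form of the theorem, \cite[Theorem 30]{BH}, asserts that a particular, different-looking algorithm is correct. We derive that statement in Section~\ref{sec:algorithm}.

The last two sections are independent of Sections~\ref{sec:contribution} and~\ref{sec:algorithm}. They treat the remaining two main results, \cite[Theorems 2 and 3]{BH}. In Section~\ref{sec:Ish}, we prove the first by a direct bijection, in place of the involutions of \cite{BH}.

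\begin{thm}[Theorem \ref{thm:Ish}]\label{thmB}
An Ish-type arrangement has as many regions as it has trees of nonzero contribution whose lower and upper $1$-lengths and inefficiencies all vanish.
\end{thm}

In Section~\ref{sec:nested}, we deduce the second, which is originally due to Abe, Suyama and Tsujie \cite{AST}.

\begin{thm}[Theorem \ref{thm:nested}]\label{thmC}
A nested Ish arrangement $\A_\bS$ in $\mathbb{R}^n$ has $\prod_{k=2}^n(n+1+|S_{1,k}|-k)$ regions.
\end{thm}

\section{Background}\label{sec:background}

This section fixes notation, which agrees with that of \cite{bernardi,BH}. We write $[p,q]=\{p,p+1,\ldots,q\}$ and $[k]=[1,k]$.

Let $\bS=(S_{i,j})_{1\le i<j\le n}$ be a tuple of finite sets of integers. The arrangement $\A_\bS$ consists of the hyperplanes $x_i-x_j=s$ with $i<j$ and $s\in S_{i,j}$, and $r_\bS$ is its number of regions. Let $m$ be the largest value of $|s|$ that occurs, or $0$ if there are no hyperplanes. For $i<j$, put
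\[
S^-_{i,j}=\{s\ge0 : -s\in S_{i,j}\},\qquad S^-_{j,i}=\{0\}\cup\{s>0 : s\in S_{i,j}\}.
\]

\begin{defn}\label{def:Ish}
The arrangement $\A_\bS$ is of \emph{Ish type} if $0\in S_{1,j}$ for all $j>1$ and $S_{i,j}=\{0\}$ for all $1<i<j$. It is a \emph{nested Ish arrangement} if moreover $S_{1,2}\subseteq S_{1,3}\subseteq\cdots\subseteq S_{1,n}$.
\end{defn}

\subsection{The Bernardi Formula}

Let $\T^{(m)}(n)$ be the set of rooted plane trees with $n$ \emph{nodes}, labeled $1,\ldots,n$, in which each node has $m+1$ ordered children and all other vertices are unlabeled leaves. For a vertex $v$ other than the root, $\lsib(v)$ is the number of siblings to its left, leaves included. If some child of a node $u$ is a node, the rightmost such child is $\cadet(u)$.

\begin{defn}\label{def:cadet}
A \emph{cadet sequence} of $T\in\T^{(m)}(n)$ is a nonempty sequence $(v_1,\ldots,v_k)$ of nodes with $v_{p+1}=\cadet(v_p)$ for all $p<k$. It is an \emph{$\bS$-cadet sequence} if
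\begin{equation}\label{eqn:test}
\lsib(v_{p+1})+\cdots+\lsib(v_q)\notin S^-_{v_p,v_q}\qquad\text{for all }1\le p<q\le k.
\end{equation}
An \emph{$\bS$-boxing} of $T$ is a partition $B$ of its nodes into $\bS$-cadet sequences, called \emph{boxes}. The \emph{contribution} of $T$ is
\[
r_\bS(T)=\sum_B(-1)^{n-|B|},
\]
where $B$ runs over the $\bS$-boxings of $T$.
\end{defn}

The Bernardi formula \cite[Theorem 4.2]{bernardi} states that $r_\bS=\sum_{T\in\T^{(m)}(n)}r_\bS(T)$. It motivates the results below, but none of our proofs depends on it.

\section{The Contribution of a Tree}\label{sec:contribution}

In this section, we compute $r_\bS(T)$ for an arbitrary tuple $\bS$ and an arbitrary tree $T\in\T^{(m)}(n)$.

\begin{defn}\label{def:row}
A \emph{row} is any nonempty sequence $X=(v_1,\ldots,v_k)$ of distinct nodes of $T$. An interval $[p,q]\subseteq[k]$ is \emph{admissible} if $(v_p,\ldots,v_q)$ is an $\bS$-cadet sequence. We put $r_\bS(X)=\sum_B(-1)^{k-|B|}$, where $B$ runs over the partitions of $[k]$ into admissible intervals.
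\end{defn}

By Definition~\ref{def:cadet}, singletons are admissible, and so is every nonempty subinterval of an admissible interval. We need no other property of $\bS$.

When $X$ is a cadet sequence, $r_\bS(X)$ is its contribution in the sense of \cite[Definition 19]{BH}. Whole trees are covered too. A node has at most one cadet and is the cadet of at most one node, so the maximal cadet sequences partition the nodes of $T$. Concatenate them, in any order, into a row $X_T$. Every cadet sequence of $T$ occupies an interval of this row, and hence
\[
r_\bS(T)=r_\bS(X_T).
\]

\begin{defn}\label{def:walk}
Given a row of length $k$ and $p\in[k]$, let $b(p)$ be the largest $q$ for which $[p,q]$ is admissible. The \emph{walk} from $p\in[k+2]$ repeats the step
\[
p\longmapsto b(p)+2
\]
as long as $p\le k$. In words, it takes the longest available box and then skips one node. The walk stops at $k+1$ or at $k+2$. We set $\eps(p)=1$ in the first case and $\eps(p)=0$ in the second.
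\end{defn}

\begin{thm}[Theorem \ref{thmA}]\label{thm:walk}
Every row $X$ of length $k$ satisfies
\[
r_\bS(X)=(-1)^k\bigl(\eps(1)-\eps(2)\bigr).
\]
In particular, $r_\bS(T)\in\{0,1,-1\}$, and this value is found by running the walks from $1$ and $2$ in $X_T$.
\end{thm}

We illustrate the statement before giving the proof.

\begin{ex}
Let $k=3$, with maximal admissible intervals $[1,2]$ and $[2,3]$. The walks are $1\mapsto4$ and $2\mapsto5$, so $r_\bS(X)=-(1-0)=-1$. Now let $k=7$, with maximal admissible intervals $[1,3]$, $[2,5]$, $[3,6]$ and $[5,7]$, as in \cite[Examples 28 and 31]{BH}. The walks are $1\mapsto5\mapsto9$ and $2\mapsto7\mapsto9$, so $r_\bS(X)=0$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
For $p\in[k+1]$, let $c(p)$ be the sum of $(-1)^{|B|}$ over the partitions $B$ of $[p,k]$ into admissible intervals. The empty partition gives $c(k+1)=1$. For $p\le k$, the first block can be any $[p,q]$ with $p\le q\le b(p)$, and the partitions with this first block sum to $-c(q+1)$. Hence
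\[
c(p)+c(p+1)+\cdots+c(b(p)+1)=0.
\]
In terms of the tail sums $D(p)=\sum_{q=p}^{k+1}c(q)$, this reads $D(p)=D(b(p)+2)$. So $D$ is constant along every walk. As $D(k+1)=1$ and $D(k+2)=0$, we get $D=\eps$. Therefore
\[
r_\bS(X)=(-1)^kc(1)=(-1)^k\bigl(D(1)-D(2)\bigr)=(-1)^k\bigl(\eps(1)-\eps(2)\bigr).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:complexity}
To find $b(p)$, extend $[p,p]$ by one index at a time until it stops being admissible or the row ends. This tests \eqref{eqn:test} at most once for each pair of indices in $[p,b(p)+1]$. These intervals are disjoint along a walk, so the two walks in $X_T$ use at most $n(n-1)$ membership tests in all. With partial sums of $\lsib$ computed in advance, the remaining work is $O(n^2)$ operations. This confirms the running time anticipated in \cite[Remark 32]{BH}.
\end{rem}

\section{The Algorithm of Bisain and Hanson}\label{sec:algorithm}

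The proof of Theorem~\ref{thmA} is complete. In this section, we check that the algorithm of \cite{BH} amounts to advancing our two walks alternately.

Let $X$ be a row of length $k$, and let $X_1,\ldots,X_{k'}$ be its maximal admissible intervals, ordered by their right endpoints. Put $X_0=X_{k'+1}=\{0\}$. Following \cite[Definition 27]{BH}, for $0\le i<h\le k'$ we say that $X_i$ \emph{reaches} $X_h$ if
\[
\max(X_h\setminus X_{h+1})-1\in X_i.
\]
In \cite{BH}, $X$ is assumed to be an \emph{$\bS$-connected} cadet sequence, that is, a cadet sequence which is minimal subject to containing every maximal $\bS$-cadet sequence that it meets. In that case $X_1,\ldots,X_{k'}$ are the maximal $\bS$-cadet sequences of $T$ inside $X$, with $v_p$ written as $p$. We do not need this assumption.

\begin{thm}[{\cite[Theorem 30]{BH}, for arbitrary rows}]\label{thm:algorithm}
Set $i_0=0$, and for $j=0,1,\ldots$ proceed as follows.
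\begin{enumerate}
\item If $i_j=k'$, stop and put $t=j$.
\item Otherwise, let $i_{j+1}$ be the least $h$ such that $X_h$ is reached by $X_{i_j}$ and by none of $X_{i_0},\ldots,X_{i_{j-1}}$. If there is no such $h$, the algorithm fails.
\end{enumerate}
Then $r_\bS(X)=0$ if the algorithm fails, and $r_\bS(X)=(-1)^{k-t}$ otherwise.
\end{thm}

\begin{proof}
Write $X_i=[a_i,z_i]$ for $0\le i\le k'$, and put $a_{k'+1}=k+1$. The maximal intervals cover $[k]$ and none contains another. So the $a_i$ and the $z_i$ increase strictly, and $[k+1]$ is partitioned into the sets
\[
C_i=X_i\setminus X_{i+1}=[a_i,a_{i+1}-1]\quad(1\le i\le k'),\qquad C_{k'+1}=\{k+1\}.
\]
For $0\le i<k'$, define $f(i)$ by $z_i+2\in C_{f(i)}$. The function $f$ is weakly increasing.

If $p\in C_i$ with $i\le k'$, then $X_i$ is the last maximal interval containing $p$, so $b(p)=z_i$. Thus $\eps$ takes a single value $\eps_i$ on each $C_i$, and
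\begin{equation}\label{eqn:values}
\eps_i=\eps_{f(i)}\quad(1\le i<k'),\qquad \eps_{k'}=0,\qquad \eps_{k'+1}=1.
\end{equation}
For $0\le i<h\le k'$, the number $\max C_h-1=a_{h+1}-2$ is at least $a_i$, so it lies in $X_i$ exactly when $a_{h+1}\le z_i+2$. That is,
\begin{equation}\label{eqn:reach}
X_i\text{ reaches }X_h\iff i<h<f(i).
\end{equation}

Put $u_0=1$ and $u_{j+1}=f(i_j)$. We claim that whenever the algorithm produces an index $i_j<k'$,
\begin{enumerate}
\item[(a)] $i_j<u_j\le u_{j+1}$;
\item[(b)] $X_{i_0},\ldots,X_{i_{j-1}}$ together reach exactly the $X_h$ with $1\le h<u_j$;
\item[(c)] $r_\bS(X)=(-1)^{k-j}(\eps_{u_j}-\eps_{u_{j+1}})$.
\end{enumerate}
For $j=0$, (a) and (b) are trivial, and (c) is Theorem~\ref{thm:walk} because $1\in C_1$ and $2\in C_{f(0)}$.

Assume the claim for $j$. By (a), (b) and \eqref{eqn:reach}, the candidates for $i_{j+1}$ are the $h$ with $u_j\le h<u_{j+1}$. If $u_j=u_{j+1}$, the algorithm fails, and (c) gives $r_\bS(X)=0$. Otherwise $i_{j+1}=u_j$, and there are two cases.

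If $u_j=k'$, then $u_{j+1}=k'+1$ and $t=j+1$. So (c) and \eqref{eqn:values} give $r_\bS(X)=(-1)^{k-t}$.

If $u_j<k'$, the claim passes to $j+1$. Indeed, $i_{j+1}<u_{j+1}=f(i_j)\le f(u_j)=u_{j+2}$ gives (a), the list of candidates gives (b), and $\eps_{u_{j+2}}=\eps_{u_j}$ gives (c).

Since the $i_j$ increase strictly, the algorithm eventually fails or stops, and the theorem follows.
\end{proof}

\section{Trees for Ish-type Arrangements}\label{sec:Ish}

Throughout this section, $\A_\bS$ is of Ish type, so that $S^-_{u,v}=\{0\}$ whenever $1\notin\{u,v\}$. We begin by spelling out which trees appear in Theorem~\ref{thmB}; see \cite[Definitions 42 and 43, Notation 44]{BH}.

\begin{defn}\label{def:zero}
A node $w$ is \emph{lower inefficient} if it is a left sibling of $1$ and $\lsib(w)\notin S^-_{w,1}$. It is \emph{upper inefficient} if it is a child of $1$ other than $\cadet(1)$ and $\lsib(w)\notin S^-_{1,w}$. The set $\bS(0,0,0,0)$ consists of the trees $T\in\T^{(m)}(n)$ such that $r_\bS(T)\ne0$, no node is inefficient, and $(1)$ is a maximal $\bS$-cadet sequence. The last condition is what it means for both $1$-lengths to vanish.
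\end{defn}

We match both these trees and the regions with the following objects.

\begin{defn}\label{def:lists}
A \emph{list system} is a distribution of the labels $2,\ldots,n$ into ordered, possibly empty lists $U_0,\ldots,U_m,L_0,\ldots,L_m$, such that $s\in S^-_{1,w}$ if $w$ is the first entry of $U_s$, and $s\in S^-_{w,1}$ if $w$ is the first entry of $L_s$.
\end{defn}

List systems are a rewriting of the trees $\mathfrak{T}(\bS)$ that \cite[Section 6]{BH} uses in the nested case, and Lemma~\ref{lem:trees} is essentially the bijection given there. Lemma~\ref{lem:regions} is what replaces the involutions. It adapts the idea behind the Ish ceiling diagrams of Armstrong and Rhoades \cite{AR}; see also \cite{LRW}.

\begin{lem}\label{lem:trees}
The trees in $\bS(0,0,0,0)$ are in bijection with list systems.
\end{lem}

\begin{proof}
We first show that $T\in\bS(0,0,0,0)$ if and only if
\begin{enumerate}
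\item[(i)] $\lsib(v)=0$ whenever $v=\cadet(u)$ and $1\notin\{u,v\}$;
\item[(ii)] $\lsib(w)\in S^-_{1,w}$ for every node $w$ which is a child of $1$;
\item[(iii)] if $1$ has a parent $u$, then $\lsib(1)\in S^-_{u,1}$, and $\lsib(w)\in S^-_{w,1}$ for every node $w$ which is a left sibling of $1$.
\end{enumerate}
A cadet sequence avoiding $1$ is an $\bS$-cadet sequence exactly when each of its consecutive pairs violates (i). Suppose that $(1)$ is a maximal $\bS$-cadet sequence and that $e$ pairs violate (i). An $\bS$-boxing is then obtained by joining an arbitrary subset of these pairs. So $r_\bS(T)=\sum_i(-1)^i\binom{e}{i}$, which is nonzero exactly when (i) holds. Next, (i) forces $1$ to be the cadet of its parent, if it has one. Given this, (ii) and (iii) say precisely that $(1)$ is a maximal $\bS$-cadet sequence and that no node is inefficient. This proves the equivalence.

Now let $T$ satisfy (i)--(iii). By (i), only $1$ and its parent can have a node as a child in a position other than the leftmost. So the nodes of the subtree rooted at a child of $1$, or at a left sibling of $1$, form a possibly empty path of leftmost children. Let $U_s$ be the path starting at the child of $1$ which has $s$ left siblings. If $1$ is the root, let every $L_s$ be empty. Otherwise, let $u$ be the parent of $1$ and put $d=\lsib(1)$. For $s<d$, let $L_s$ be the path starting at the child of $u$ which has $s$ left siblings. Let $L_d$ be the path from $u$ back to the root, and let $L_s$ be empty for $s>d$.

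Conditions (ii) and (iii) become the conditions of Definition~\ref{def:lists}. Any list system arises from exactly one tree in this way. Indeed, $1$ is the root if all the $L_s$ are empty, and otherwise $d$ is the largest index with $L_d$ nonempty; the lists then prescribe the position of every node.
\end{proof}

\begin{lem}\label{lem:regions}
The regions of $\A_\bS$ are in bijection with list systems.
\end{lem}

\begin{proof}
The arrangement is invariant under translation along $(1,\ldots,1)$, so we consider only points with $x_1=0$. Let $x$ be such a point lying on no hyperplane. For $w\neq1$, let $\sigma_x(w)$ be the largest element below $|x_w|$ of the set $S^-_{1,w}$ if $x_w>0$, or of the set $S^-_{w,1}$ if $x_w<0$. It exists because both sets contain $0$. Two such points $x,y$ lie in the same region if and only if their coordinates are in the same order and $\sigma_x=\sigma_y$. Define
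\[
h_x(w)=\max\{\sigma_x(v) : x_v\text{ has the sign of }x_w\text{ and }|x_v|\le|x_w|\}.
\]
Put $w$ in $U_{h_x(w)}$ if $x_w>0$ and in $L_{h_x(w)}$ if $x_w<0$, and sort each list by increasing $|x_w|$. As $h_x$ is a running maximum, the first entry $w$ of a list has $h_x(w)=\sigma_x(w)$. So we obtain a list system $\Lambda(x)$, which depends only on the region of $x$.

Conversely, given a list system $\Lambda$, choose a point $y$ with $y_1=0$ as follows. The numbers $y_w$ for $w\in U_s$ lie in the open interval $(s,s+1)$ and increase along the list, and so do the numbers $-y_w$ for $w\in L_s$. This point lies on no hyperplane. For $w$ in $U_s$ or $L_s$ we have $\sigma_y(w)\le s$, with equality for the first entry. Hence $h_y(w)=s$ and $\Lambda(y)=\Lambda$, which proves surjectivity.

Finally, suppose that $\Lambda(x)=\Lambda$ as well. Then the coordinates of $x$ and $y$ are in the same order. Moreover $\sigma_x(w)\le h_x(w)<|x_w|$, so $\sigma_x(w)$ is the largest element of the relevant set which is at most $h_x(w)$. This element is $\sigma_y(w)$, because $h_x(w)<|y_w|<h_x(w)+1$. So $x$ lies in the region of $y$, which proves injectivity.
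\end{proof}

The two lemmas together give the result of this section.

\begin{thm}[Theorem \ref{thmB}]\label{thm:Ish}
If $\A_\bS$ is of Ish type, then $r_\bS=|\bS(0,0,0,0)|$. \qed
\end{thm}

\section{The Product Formula for Nested Ish Arrangements}\label{sec:nested}

In this section, we count list systems in the nested case, using the insertion argument of \cite[Lemma 51]{BH}.

\begin{thm}[Theorem \ref{thmC}]\label{thm:nested}
If $\A_\bS$ is a nested Ish arrangement, then
\[
r_\bS=\prod_{k=2}^n\bigl(n+1+|S_{1,k}|-k\bigr).
\]
In particular, the Ish arrangement, for which $S_{1,k}=[0,k-1]$, has $(n+1)^{n-1}$ regions.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:regions}, it suffices to count list systems. Nesting gives $S^-_{1,k}\subseteq S^-_{1,w}$ and $S^-_{k,1}\subseteq S^-_{w,1}$ for $1<k<w$, so deleting the smallest label preserves the condition on first entries. Thus each list system is built exactly once by inserting $n,n-1,\ldots,2$ into empty lists, keeping that condition at every stage. The label $k$ may go directly after any of the $n-k$ larger labels, or at the front of any of $|S^-_{1,k}|+|S^-_{k,1}|=|S_{1,k}|+1$ lists. Multiplying the numbers of choices gives the formula.
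\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} T. Abe, D. Suyama and S. Tsujie, \emph{The freeness of Ish arrangements}, J. Combin. Theory Ser. A \textbf{146} (2017), 169--183.

\bibitem{AR} D. Armstrong and B. Rhoades, \emph{The Shi arrangement and the Ish arrangement}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1509--1528.

\bibitem{bernardi} O. Bernardi, \emph{Deformations of the braid arrangement and trees}, Adv. Math. \textbf{335} (2018), 466--518.

\bibitem{BH} A. Bisain and E. J. Hanson, \emph{The Bernardi formula for non-transitive deformations of the braid arrangement}, Electron. J. Combin. \textbf{28} (2021), no. 4. Numbering refers to the final version of arXiv:2010.00930.

\bibitem{BW} A. Bj\"orner and M. L. Wachs, \emph{Shellable nonpure complexes and posets. I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{GL} N. Goregaokar and A. Z. Lin, \emph{The geometry of a counting formula for deformations of the braid arrangement}, arXiv:2603.24885 (2026).

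\bibitem{greene} C. Greene, \emph{A class of lattices with M\"obius function $\pm1,0$}, European J. Combin. \textbf{9} (1988), 225--240.

\bibitem{gustafson} W. H. Gustafson, \emph{Global dimension in serial rings}, J. Algebra \textbf{97} (1985), 14--16.

\bibitem{kahn} J. Kahn, \emph{On lattices with M\"obius function $\pm1,0$}, Discrete Comput. Geom. \textbf{2} (1987), 1--8.

\bibitem{LRW} E. Leven, B. Rhoades and A. T. Wilson, \emph{Bijections for the Shi and Ish arrangements}, European J. Combin. \textbf{39} (2014), 1--23.

\bibitem{ringel} C. M. Ringel, \emph{The Gorenstein projective modules for the Nakayama algebras. I}, J. Algebra \textbf{385} (2013), 241--261.

\end{thebibliography}

\end{document}
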